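# Percolation in the canonical ensemble in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare bond percolation with a fixed number of occupied bonds to ordinary percolation at the same density, without scaling hypotheses. On high-dimensional tori we obtain the difference between the two ensembles to all orders. Its leading exponent is exactly $y_{\rm can}=-d/3$, so the formula $y_{\rm can}=2/\nu-d$ of Hu, Blöte and Deng fails there. In any dimension, the correction is controlled by the number of red bonds. On every finite graph and at every density, the two ensembles have the same long-range connections up to a power-law error, and their mean cluster numbers differ by at most an absolute constant. On the $d$-dimensional torus this difference tends to $p(1-p)\kappa''(p)/(2d)>0$, where $\kappa$ is the cluster density. We deduce that the canonical excess cluster number is non-universal in every dimension.

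## I. Introduction

In the random-cluster model [1], a set $\omega$ of occupied edges has weight $u^{|\omega|}q^{K(\omega)}$, where $K$ counts the clusters. At $q=1$ the edges are occupied independently with probability $p=u/(1+u)$. This is bond percolation in the grand-canonical ensemble. Fixing $|\omega|$ gives the canonical ensemble, which is the one generated by the Newman–Ziff algorithm [2].

The leading correction between ensembles is a classical subject [3]. At a critical point, Deng and Blöte [4] argued that it has exponent $-|2y_t-d|$, with $y_t=1/\nu$. Hu, Blöte and Deng [5] treated percolation, using a scaling ansatz and the inequality $2y_t<d$. They predicted that the ensembles share their scaling functions, that they differ by corrections with exponent $y_{\rm can}=2y_t-d$, and that the excess cluster number acquires a non-universal shift. They tested this numerically for $d=2$ and expected it to hold for all $d\ge2$. Hu and Deng [6] extended the scaling analysis to Potts models, and Mertens, Jensen and Ziff [7] estimated the relevant cluster-number amplitudes.

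Rigorous work is more limited. Filmus and Mossel [8] showed that an event cannot distinguish the ensembles if its total influence is much smaller than the standard deviation of $|\omega|$. Van den Berg and Don [9] proved a decision-tree inequality for the canonical ensemble. Such tools require model-specific input. Polynomial one-arm decay at $p_c$ on $\mathbb Z^d$, announced recently [10], is one such input, but we do not use it.

Here we prove the following.

1. In any dimension, the exponent $2y_t-d$ is correct if $y_t$ describes the first two moments of the number of red bonds.
2. On high-dimensional tori, $y_{\rm can}=-d/3$ rather than $2/\nu-d=4-d$. We identify the amplitude and show that it is nonzero.
3. On every graph with $N$ edges, the connections among a vertex set $T$ have the same law in both ensembles, up to $C[|T|/(Np(1-p))]^c$. The constants are absolute.
4. The shift of the excess cluster number is bounded on all graphs. In every dimension it has a positive, non-universal limit.

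Section II fixes the notation. Section III treats the correction exponent, Sec. IV the scaling functions, and Sec. V the excess cluster number. Section VI discusses what remains open.

## II. Ensembles and observables

Let $G$ be a finite graph with $N$ edges. Loops and multiple edges are allowed, and isolated vertices are discarded. We write $\omega_e$ for the occupation variable of the edge $e$, and $X=|\omega|$.

Grand-canonical averages and probabilities are denoted by $\langle\cdot\rangle_p$ and $P_p$. Canonical ones, with $X=m$, are denoted by $\langle\cdot\rangle^c_m$ and $P^c_m$. When comparing them we take $0<m<N$ and set
$$p=\frac mN,\qquad \sigma^2=Np(1-p),\qquad \Delta F=\langle F\rangle_p-\langle F\rangle^c_m. \tag{1}$$
The torus of side $L$ has $V=L^d$ sites and, unless stated otherwise, $N=dV$ nearest-neighbor edges. Positive constants $C,c$ may change from line to line.

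We consider three kinds of observables.

1. *Energy-like.* These are the cluster number $K$ and, on the torus, the excess cluster numbers $b_g=\langle K\rangle_p-V\kappa(p)$ and $b_c=\langle K\rangle^c_m-V\kappa(p)$. Here $\kappa(p)=\lim_{L\to\infty}\langle K\rangle_p/V$. Note that $b_g-b_c=\Delta K$.
2. *Magnetic.* These are the largest cluster size $|\mathcal C_{\max}|$ and the moments $S_\ell=\sum_{\mathcal C}|\mathcal C|^\ell$. The cluster of a vertex $v$ is $\mathcal C_v$.
3. *Dimensionless.* For a set $T$ of vertices, called terminals, $\Pi_T$ is the partition of $T$ induced by the clusters. For an increasing event $A$, $\mathrm{Piv}_A$ is the number of pivotal (red) edges, occupied or vacant.

## III. The correction exponent

### A. Bounds in any dimension

Let $D_eF(\omega)=F(\omega\cup e)-F(\omega\setminus e)$. With sums over ordered pairs,
$$\partial_p^2\langle F\rangle_p=\sum_{e\ne f}\langle D_eD_fF\rangle_p,\qquad \mathcal H_p(F):=\sum_{e\ne f}\langle|D_eD_fF|\rangle_p. \tag{2}$$

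Put $\delta_j=\langle F\rangle^c_{j+1}-2\langle F\rangle^c_j+\langle F\rangle^c_{j-1}$. This is the average of $D_eD_fF$ over a uniform pair $e\neq f$ and a uniform set of $j-1$ other edges. With $W_j(s)=P(\mathrm{Bin}(N-2,s)=j-1)$, it follows that
$$N(N-1)\sum_jW_j(p)|\delta_j|\le\mathcal H_p(F).$$

Since $\langle X\rangle_p=m$, the discrete Taylor formula around $m$ gives
$$\Delta F=\sum_{j=1}^{N-1}g_j\delta_j,\qquad g_j=\begin{cases}\langle(X-j)_+\rangle_p,&j\ge m,\\ \langle(j-X)_+\rangle_p,&j\le m.\end{cases} \tag{3}$$
For $j\geq m$, Taylor's formula in $p$ gives $g_j=N(N-1)\int_0^p(p-s)W_j(s)\,ds$. The ratio $W_j(s)/W_j(p)$ decreases in $j$ when $s\le p$. Together with the symmetric argument for $j\le m$, this shows that $g_j/W_j(p)$ is largest at $j=m$.

De Moivre's formula for the mean deviation gives
$$g_m=\sigma^2P_p(X=m)=(N-1)p(1-p)W_m(p).$$
Therefore
$$|\Delta F|\le\frac{p(1-p)}N\,\mathcal H_p(F). \tag{4}$$

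Now let $A$ be increasing. If $D_eD_f1_A\neq0$, then $1_A$ is the AND or the OR of $\omega_e$ and $\omega_f$, given the other edges. Both edges are then pivotal when both are occupied, or when both are vacant, respectively. Hence $\mathcal H_p(1_A)\le\langle\mathrm{Piv}_A^2\rangle_p/\min(p,1-p)^2$.

For a lower bound, let $A'$ be the image of $A$ under an automorphism of $G$, and suppose that $A$ and $A'$ depend on disjoint edge sets. Their grand-canonical covariance vanishes. Conditioning on $X$ shows that their mean canonical covariance is $-\mathrm{Var}_p[P^c_X(A)]$. This variance is at least $\mathrm{Cov}_p(1_A,X)^2/\sigma^2$, and Russo's formula gives $\mathrm{Cov}_p(1_A,X)=p(1-p)\langle\mathrm{Piv}_A\rangle_p$. We have proved the following.

**Result 1.** *On every finite graph, for $A$ and $A'$ as above,*
$$|P_p(A)-P^c_m(A)|\le\frac{\langle\mathrm{Piv}_A^2\rangle_p}{Np(1-p)}, \tag{5}$$
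$$\sum_jP_p(X=j)\,\mathrm{Cov}^c_j(1_A,1_{A'})\le-\frac{p(1-p)}N\langle\mathrm{Piv}_A\rangle_p^2. \tag{6}$$

Suppose that the mean and the root mean square of $\mathrm{Piv}_A$ are both of order $L^{y_t}$, as in Coniglio's red-bond picture [11]. Then Eq. (5) bounds the correction by $CL^{2y_t-d}$, and Eq. (6) exhibits a canonical effect of at least this order.

### B. The exact exponent above six dimensions

Consider the nearest-neighbor torus with $d$ sufficiently large, or a sufficiently spread-out torus with $d>6$. Let $\Omega$ be the degree, so that $N=\Omega V/2$. Let $p_c<1/2$ be the threshold of the infinite lattice. We use three known results.

- **(H1)** If $|p-p_c|V^{1/3}$ is bounded, then $\chi:=\langle|\mathcal C_0|\rangle_p\le CV^{1/3}$ [12, 13].
- **(H2)** There are $A_1,A_2>0$ with the following property [14, Theorem 1.1]. At $p=p_c+A_1\lambda V^{-1/3}$, the ordered sizes $x(\mathcal C)=A_2V^{-2/3}|\mathcal C|$ converge in law, in $\ell^2$, to Aldous's sequence $\mathbf Z_\lambda$ [15].
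- **(H3)** The points of $\mathbf Z_\lambda$ have intensity [16]
$$\frac{x^{-5/2}}{\sqrt{2\pi}}\,e^{-x^3/6+\lambda x^2/2-\lambda^2x/2}\sum_{n\ge0}w_nx^{3n/2}, \tag{7}$$
where Wright's constants $w_n$ are positive, with $w_0=1$ and $w_1=\sqrt{\pi/8}$.

Let $F$ be a polynomial in the scaled moments $s_\ell=\sum_{\mathcal C}x(\mathcal C)^\ell$, $\ell\ge2$, or the indicator of $x(\mathcal C_{\max})\le x_0$ with $x_0>0$. Let $\Phi_F(\lambda)$ be its mean for $\mathbf Z_\lambda$. Throughout, $\lambda$ stays in a bounded set.

*Analyticity.* By expanding products, or by inclusion–exclusion, we can write
$$F=\sum_{j\ge0}\frac1{j!}\sum_{\mathcal C^1,\dots,\mathcal C^j\ \rm distinct}f_j(x_1,\dots,x_j),\qquad |f_j|\le B^{j+1}\prod_lx_l^2(1+x_l)^B, \tag{8}$$
with $x_l=x(\mathcal C^l)$ and a fixed integer $B$. Put $g(x)=x^2(1+x)^Be^{\delta x}$. Define $\bar F$ by replacing $f_j$ with $B^{j+1}\prod_lg(x_l)$.

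The tree-graph bound [17] reads $\langle|\mathcal C_0|^k\rangle_p\le(2k-3)!!\,\chi^{2k-1}$. With (H1) it gives $\langle s_\ell\rangle_p\le C^\ell\ell!$. Hence $\langle\sum_{\mathcal C}g\rangle_p\le C$ for small $\delta$.

Given some of the clusters, the remaining configuration is percolation on a subgraph. Passing to a subgraph cannot increase $\sum_{\mathcal C}g$, because $g$ is superadditive. Conditioning on one cluster at a time therefore gives
$$\langle\bar F\rangle_p\le B\exp\Big(B\Big\langle\sum_{\mathcal C}g\Big\rangle_p\Big)\le C. \tag{9}$$

The function $\phi(z)=\langle F\rangle_z$ is a polynomial. A prescribed tuple of clusters contributes $f_jz^a(1-z)^{n-a}/j!$ to it. Here $n\le\Omega\sum_l|\mathcal C^l|$ edges touch the tuple, and $a$ of them are occupied. For $z=p'+iy$,
$$|z^a(1-z)^{n-a}|\le p'^a(1-p')^{n-a}e^{Cy^2n}.$$
By Eq. (9), $|\phi(z)|\le C$ on the complex disk $|z-p|\le cV^{-1/3}$.

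For real $\lambda$, (H2) gives $\phi(p_c+A_1\lambda V^{-1/3})\to\Phi_F(\lambda)$. Uniform integrability follows from Eq. (9) applied to $F^2$, and (H3) excludes an atom at $x_0$. By Vitali's theorem, all $\lambda$-derivatives also converge, locally uniformly.

*Inversion.* Put $\psi(u)=1-p+pe^{iu}$ and $z(u)=pe^{iu}/\psi(u)$. Then $\langle Fe^{iuX}\rangle_p=\psi(u)^N\phi(z(u))$, so
$$P_p(X=m)\,\langle F\rangle^c_m=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ium}\psi(u)^N\phi(z(u))\,du. \tag{10}$$
We have $|\psi(u)|\le e^{-cu^2}$, $|z(u)-p|\le C|u|$ and $P_p(X=m)\ge cV^{-1/2}$.

Let $u_0$ be a small multiple of $V^{-1/3}$. For $|u|>u_0$, a tuple contributes to $|\psi^N\phi|$ at most
$$\frac{|f_j|}{j!}\,p^a(1-p)^{n-a}e^{-cu_0^2(N-n)}.$$
By Eq. (9), these terms sum to $O(e^{-cV^{1/3}})$.

For $|u|\le u_0$, replace $\phi$ by its Taylor polynomial of degree $2k+1$ at $p$. The error is $O((|u|V^{1/3})^{2k+2})$, which contributes $O(V^{-(k+1)/3})$ to $\langle F\rangle^c_m$. The integral of the Taylor polynomial can be extended to $[-\pi,\pi]$ with error $O(e^{-cV^{1/3}})$.

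To identify the coefficients, apply Eq. (10) to $\prod_{l\le j}(\omega_{e_l}-p)$ for $j$ distinct edges. For this observable $\phi(z)=(z-p)^j$. The $j$th Taylor monomial thus produces
$$a_j=\Big\langle\prod_{l\le j}(\omega_{e_l}-p)\Big\rangle^c_m=O(V^{-j/2}).$$
In particular $a_0=1$, $a_1=0$ and $a_2=-p(1-p)/(N-1)$.

*The amplitude at $p_c$.* We differentiate Eq. (7) at $\lambda=0$, as Janson and Warnke did for the random graph [18]. Let $I(\theta)=\int_0^\infty x^\theta e^{-x^3/6}dx$, so that $I(\theta+3)=2(\theta+1)I(\theta)$. Two derivatives produce the factor $x^4/4-x$, and hence
$$\Phi_{s_\ell}''(0)=\frac1{4\sqrt{2\pi}}\sum_{n\ge0}(2\ell-5+3n)\,w_n\,I\Big(\ell+\frac{3n-3}2\Big). \tag{11}$$
For $\ell\ge3$, all terms are positive. For $\ell=2$, the only negative term in the sum is $-I(1/2)=-\sqrt{2\pi/3}$. It is outweighed by the next term, $2w_1I(2)=\sqrt{2\pi}$.

**Result 2.** *On the high-dimensional torus, let $p=m/N=p_c+A_1\lambda V^{-1/3}$ with $\lambda$ bounded. For every $k\ge0$,*
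$$\langle F\rangle^c_m=\sum_{j=0}^{2k+1}\frac{a_j}{j!}\,\partial_p^j\langle F\rangle_p+O\big(L^{-(k+1)d/3}\big). \tag{12}$$
*In particular,*
$$\langle F\rangle^c_m-\langle F\rangle_p=-\frac{p_c(1-p_c)}{\Omega A_1^2}\,\Phi_F''(\lambda)\,L^{-d/3}+o(L^{-d/3}). \tag{13}$$
*For $m=p_cN+O(1)$ and every $\ell\geq2$, there is $D_\ell>0$ such that*
$$\frac{\langle S_\ell\rangle^c_m}{\langle S_\ell\rangle_p}=1-(D_\ell+o(1))L^{-d/3}.$$

Since $\nu=1/2$ in these models [19], the correction is much larger than $L^{2/\nu-d}=L^{4-d}$. The form $2y_t-d$ survives if $1/\nu$ is replaced by the exponent $d/3$ of the torus window [12].

## IV. Universality of scaling functions

### A. Active bonds in the grand-canonical ensemble

To treat all dimensions we need a substitute for the assumption $2y_t<d$. We obtain one from random restrictions, a device from Boolean complexity [20].

Give the edges independent uniform labels $U_e\in[0,1]$, and put $\omega_s=\{e:U_e\le s\}$. Let $G[p_-,p_+]$ be the minor obtained by contracting $\omega_{p_-}$ and deleting the edges outside $\omega_{p_+}$. Its terminals are the contracted clusters that meet $T$.

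Call an edge *active* if it lies on a self-avoiding path between two distinct terminals. Two properties will be used.

- (a) The partition $\Pi_T$ depends only on the active edges.
- (b) A self-avoiding path between terminals of a minor lifts to such a path in the original graph. Thus, when a minor is formed in two stages, inactive edges may be discarded after the first stage.

Let $R(\epsilon)$ be the mean number of active edges of $G[\frac{1-\epsilon}2,\frac{1+\epsilon}2]$. We shall prove that, with absolute constants $C,\zeta>0$,
$$R(\epsilon)\le C(\epsilon^{2+\zeta}N+|T|),\qquad0<\epsilon\le1. \tag{14}$$
The main task is to find absolute constants $\epsilon_0,C_0$ such that every pair $(G,T)$ has some $\epsilon_*\in[\epsilon_0,1/4]$ with
$$R(\epsilon_*)\le\tfrac12\epsilon_*^2N+C_0|T|. \tag{15}$$

Let $\|\mathcal C\|$ be the sum of the degrees in $\mathcal C$, so that $\sum_{\mathcal C}\|\mathcal C\|=2N$. At most $n$ edge inspections either determine $\mathcal C_v$ or show that $\|\mathcal C_v\|\ge n$. An event $E$ decided by at most $n$ adaptive inspections satisfies
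$$|\partial_sP_s(E)|\le\sqrt{\frac n{s(1-s)}},\qquad P_{(1-\epsilon)/2}(E)^2\le(1+\epsilon^2)^nP_{1/2}(E). \tag{16}$$
These follow from the Cauchy–Schwarz inequality, applied to the score and to the likelihood ratio of the inspected edges.

Below, $\Lambda$ is a large number to be fixed, and $C$ does not depend on it.

*Step 1: choice of scale.* Put $J=\lceil e^{2\Lambda}\rceil$. The intervals $I_j=[\Lambda^{6j-4},\Lambda^{6j+1})$, $1\le j\le J$, are disjoint. One of them therefore satisfies
$$\sum_v\deg(v)\,P_{1/2}(\|\mathcal C_v\|\in I_j)\le2N/J.$$
For this $j$, set $\epsilon=\Lambda^{-3j}$ and $p_\pm=(1\pm\epsilon)/2$, and write $\omega_\pm=\omega_{p_\pm}$. Then $I_j=[n_1,n_2)$ with $n_1=\Lambda^{-4}\epsilon^{-2}$ and $n_2=\Lambda\epsilon^{-2}$.

By Eq. (16) and Cauchy–Schwarz, the same sum at $p_-$ is at most $2Ne^{-\Lambda/2}$. The mean number of $\omega_-$-clusters with $\|\mathcal C\|\ge n_1$ is thus at most
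$$2Ne^{-\Lambda/2}/n_1+2N/n_2\le C\epsilon^2N/\Lambda.$$

*Step 2: marked clusters.* Give each $v\notin T$ an independent exponential time $\tau_v$ of rate $\deg v$, and give terminals time $0$. Order clusters by the times of their first vertices. Call a cluster *marked* if this time is at most $t_0=\Lambda\epsilon^2$. Let $\Gamma$ be the subgraph of $G[p_-,p_+]$ formed by the active edges.

Consider a marked vertex of $\Gamma$ with $\|\mathcal C\|<n_1$. Its $\omega_+$-cluster contains a terminal. At most $2n_1|T|$ such vertices are terminals themselves or lie in an $\omega_+$-cluster of total degree below $n_1$.

Each of the others contains a vertex $v\notin T$ with $\tau_v\le t_0$, for which $\|\mathcal C_v\|$ reaches $n_1$ between $p_-$ and $p_+$. By Eq. (16), this has probability at most $t_0\deg(v)\cdot3\epsilon\sqrt{n_1}$. Summing over $v$ and adding the bound of Step 1, we obtain
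$$\mathbb E\,\#\{\text{marked vertices of }\Gamma\}\le C\epsilon^2N/\Lambda+2n_1|T|. \tag{17}$$

*Step 3: contacts.* This step adapts the fluctuation argument of Aizenman, Kesten and Newman [21]. For an unmarked $\omega_+$-cluster, let $M$ be the number of edges of $G$ that join it to earlier $\omega_+$-clusters.

Fix $v$ and condition on $\tau_v=t>t_0$. Let $E$ be the event that $v$ is first in its $\omega_+$-cluster, that $n\le\|\mathcal C_v\|<2n$, and that $M\ge x\sqrt n$. The times of the other vertices give $P(E)\le e^{-t(n-\deg v)}$.

For a second bound, fix all times. Let $h$ be the sum of $1_{e\in\omega_+}-p_+$ over the edges touching $\mathcal C_v$. Let $h'$ be the same sum without the $M$ contact edges. Then $h'-h=p_+M\ge M/2$.

On $E$, both sums are values of martingales after at most $2n$ steps. For $h$, explore $\mathcal C_v$ directly. For $h'$, first reveal the clusters of all earlier vertices and then explore $\mathcal C_v$. The Azuma–Hoeffding inequality gives $P(E)\le2e^{-x^2/16}$.

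Take the geometric mean of the two bounds, integrate against the density of $\tau_v$ over $t>t_0$, and sum over $v$. This gives
$$\mathbb E\,\#\{\text{unmarked }\mathcal C:\ n\le\|\mathcal C\|<2n,\ M\ge x\sqrt n\}\le C\frac Nn\,e^{-x^2/32-t_0n/2}. \tag{18}$$

Summing over $n=1,2,4,\dots$, we find for large $\Lambda$ that
$$\mathbb E\sum_{\rm unmarked}M^3e^{3\epsilon M}\le CN\sum_n\sqrt n\,e^{C\epsilon^2n-t_0n/2}\le\frac{CN}{\epsilon\sqrt\Lambda}. \tag{19}$$

For the second moment, split at $M=x_1\sqrt n$. Equation (18) gives
$$\mathbb E\sum_{\rm unmarked}M^2\le2Nx_1^2+CNe^{-x_1^2/64}\ln(1/t_0).$$
Here $\ln(1/t_0)\le6J\ln\Lambda\le e^{3\Lambda}$, so we take $x_1^2=192\Lambda$. Using $e^y\le1+ye^y$ and Eq. (19), we get
$$\mathbb E\sum_{\rm unmarked}M^2e^{3\epsilon M}\le C\Lambda N. \tag{20}$$

*Step 4: unmarked vertices.* Let $u$ be an unmarked vertex of $G[p_-,p_+]$. Let $D(u)$ be its component after all earlier vertices are removed. Let $k(u)$ count the edges of the minor between $D(u)$ and those earlier vertices.

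Fix the times and a vertex $v$ of $G$ with $\tau_v>t_0$. Condition on the union $S$ of the $\omega_-$-clusters of earlier vertices. If $v\notin S$, then $v$ is the first vertex of some unmarked $u$. Condition also on the $\omega_+$-cluster $D$ of $v$ in $G\setminus S$, which corresponds to $D(u)$.

The $\hat M$ edges between $D$ and $S$ have independent labels, uniform on $(p_-,1]$. Thus $k(u)$ has law $\mathrm{Bin}(\hat M,\epsilon/p_+)$. It vanishes with probability $(p_-/p_+)^{\hat M}\ge e^{-3\epsilon\hat M}$. In that case $D$ is an unmarked $\omega_+$-cluster of $G$ with first vertex $v$, and $M\ge\hat M$. Summing over $v$ gives
$$\mathbb E\sum_{u\ \rm unmarked}\binom{k(u)}l\le(2\epsilon)^l\,\mathbb E\sum_{\rm unmarked}M^le^{3\epsilon M},\qquad l=2,3. \tag{21}$$

Define $D_\Gamma(u)$ and $k_\Gamma(u)\le k(u)$ in the same way within $\Gamma$. The set $D_\Gamma(u)$ contains no terminal, but $u$ lies on a self-avoiding path between terminals. Hence $D_\Gamma(u)$ is adjacent to at least two distinct earlier vertices, and $k_\Gamma(u)\ge2$.

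The components of $D_\Gamma(u)\setminus u$ are the sets $D_\Gamma(u_i)$, where the $u_i$ are their first vertices. Each $u_i$ determines $u$, which is the latest neighbor of $D_\Gamma(u_i)$. If $y_i$ edges join $D_\Gamma(u_i)$ to $u$, then $y_i\le k_\Gamma(u_i)-1$. Counting edges gives
$$\deg_\Gamma u=k_\Gamma(u)+\sum_i[2y_i-k_\Gamma(u_i)]\le k_\Gamma(u)+\sum_i[k_\Gamma(u_i)-2].$$
Summing over the unmarked vertices of $\Gamma$,
$$\sum_u(\deg_\Gamma u-2)\le2\sum_u[k_\Gamma(u)-2]\le2\sum_u\binom{k(u)}3.$$

Let $\mathcal B$ be the set of vertices of $\Gamma$ that are marked or have degree at least three. Let $Y$ be the number of remaining vertices, all of which have degree two. Equations (17) and (19)–(21) give
$$\mathbb E|\mathcal B|\le C\Lambda^{-1/2}\epsilon^2N+2n_1|T|,\qquad\mathbb EY\le C\Lambda\epsilon^2N. \tag{22}$$

*Step 5: chains.* The graph $\Gamma$ consists of chains whose ends lie in $\mathcal B$ and whose interior vertices do not. Shrink the window by a further factor $\beta=1/101$. Each edge is then contracted, kept or deleted with probabilities $\alpha,\beta,\alpha$, where $\alpha=50/101$.

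List the chains in a fixed order. Call a chain *free* if its ends are not joined by earlier, fully contracted chains. The free, fully contracted chains form a forest on $\mathcal B$. As in the sampling lemma of Karger, Klein and Tarjan [22], this implies, given $\Gamma$ and $\mathcal B$,
$$\sum_{\rm chains}P(\text{free})\,\alpha^\ell\le|\mathcal B|,$$
where $\ell$ is the length of the chain.

A kept edge can be active only if its chain is free and has no deleted edge. A chain therefore contributes at most $P(\text{free})\,\ell\beta(\alpha+\beta)^{\ell-1}$ active edges on average. Put $\ell_0=\lceil3\ln\Lambda\rceil$. Then
$$\ell\beta(\alpha+\beta)^{\ell-1}\le\begin{cases}(\alpha+2\beta)^\ell\le1.04^{\ell_0}\alpha^\ell\le2\Lambda^{1/8}\alpha^\ell,&\ell\le\ell_0,\\ (\ell-1)(51/101)^{\ell_0}\le(\ell-1)\Lambda^{-2},&\ell>\ell_0.\end{cases}$$
Since $\sum_{\rm chains}(\ell-1)=Y$, property (b) and Eq. (22) yield
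$$R(\beta\epsilon)\le2\Lambda^{1/8}\,\mathbb E|\mathcal B|+\Lambda^{-2}\,\mathbb EY\le C\Lambda^{-3/8}\epsilon^2N+4\Lambda^{1/8}n_1|T|.$$
Fix $\Lambda$ so large that $C\Lambda^{-3/8}\le\beta^2/2$. As $n_1\le\Lambda^{6J}$, this proves Eq. (15), with $\epsilon_*=\beta\epsilon$ and $\epsilon_0=\beta\Lambda^{-3J}$.

*Step 6: iteration.* Define $\zeta$ by $\epsilon_0^\zeta=1/2$, and put $A_0=\epsilon_0^{-1-\zeta}$. We claim that, for all $(G,T)$,
$$R(\epsilon)\le A_0\epsilon^{2+\zeta}N+2A_0C_0(1-\epsilon)|T|.$$
For $\epsilon\ge\epsilon_0$ this follows from $R(\epsilon)\le\epsilon N$.

Assume the claim for widths at least $4^{-k}\epsilon_0$, and let $4^{-k-1}\epsilon_0\le\epsilon<\epsilon_0$. First restrict to width $\epsilon_*$. Then apply the hypothesis to the active subgraph, with relative width $u=\epsilon/\epsilon_*\in[4\epsilon,1)$. By Eq. (15),
$$R(\epsilon)\le A_0u^{2+\zeta}(\epsilon_*^{2+\zeta}N+C_0|T|)+2A_0C_0(1-u)|T|\le A_0\epsilon^{2+\zeta}N+A_0C_0(2-u)|T|.$$
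This closes the induction and proves Eq. (14).

For general $p$, put $\bar p=\min(p,1-p)$. The minor $G[p-\bar p,p+\bar p]$ has $2\bar pN\le4\sigma^2$ edges on average. Applying Eq. (14) to it, the number $r$ of active edges of $G[p-\epsilon\bar p,p+\epsilon\bar p]$ satisfies
$$\mathbb Er\le C(\epsilon^{2+\zeta}\sigma^2+|T|). \tag{23}$$

### B. Comparison with the canonical ensemble

The $m$ edges with the lowest labels form a canonical configuration. Take $p_\pm=p\pm\epsilon\bar p$ and condition on $\omega_\pm$. Put
$$n=|\omega_+\setminus\omega_-|,\qquad Z=m-|\omega_-|-n/2,\qquad w=\epsilon\bar pN\ge\epsilon\sigma^2.$$
Then $n$ is binomial with mean $2w$. Also $\mathbb EZ^2\le\sigma^2$, since $Z$ is the conditional mean of $m-|\omega_p|$. By Chebyshev's inequality, $n\ge w$ and $|Z|\le w/2$, except with probability at most $6/(\epsilon\sigma)^2$.

On this event, the canonical configuration occupies a uniform subset of $n/2+Z$ window edges. The grand-canonical configuration occupies each window edge independently with probability $1/2$. By (a), only the $r$ active edges affect $\Pi_T$.

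Drawing $r$ of $n$ two-colored balls with or without replacement gives laws within total variation $4r/n$ [23]. By Pinsker's inequality, changing the bias from $1/2+Z/n$ to $1/2$ costs at most $\sqrt{2r}\,|Z|/n$. After averaging, the total variation distance is therefore at most
$$4\xi+\sqrt{2\xi}+\frac6{(\epsilon\sigma)^2},\qquad\xi=\frac{\mathbb Er}{(\epsilon\sigma)^2}.$$
We may assume $1\le|T|\le\sigma^2$. Choosing $\epsilon^{2+\zeta}=|T|/\sigma^2$ and using Eq. (23) gives the following.

**Result 3.** *There are absolute constants $C,c>0$ such that, for every finite graph, every $T$, every $0<m<N$ and every event $E$ determined by $\Pi_T$,*
$$|P^c_m(E)-P_p(E)|\le C\,(|T|/\sigma^2)^c. \tag{24}$$

On the torus this has two consequences. They hold for every $d\ge2$, uniformly for $p\in[\eta,1-\eta]$ with $\eta>0$ fixed.

*1. Wrapping and crossing probabilities agree up to $O(L^{-c})$.* Cut the torus open into a box with the same edges, and let $T$ be its $O(L^{d-1})$ boundary sites. Then $\Pi_T$ determines all crossings and the winding vectors of all occupied cycles. Since the bound is uniform in $p$, a scaling function exists in one ensemble exactly when it exists in the other, and the two coincide.

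*2. The largest cluster has the same moments.* Suppose that $\mu=\langle|\mathcal C_{\max}|\rangle_p\ge(\ln V)^{10}$. Then, for each fixed $k\geq1$,
$$\langle|\mathcal C_{\max}|^k\rangle^c_m=\langle|\mathcal C_{\max}|^k\rangle_p\,[1+O(\mu^{-c})]. \tag{25}$$

To prove this, take $x\ge\mu^{1/2}$ and put each site in $T$ with probability $x^{-1/2}$. Consider the event that some block of $\Pi_T$ has at least $x^{-1/2}(x-x^{7/8}/2)$ elements. By Chernoff's bound, up to probability $Ve^{-cx^{1/4}}$, it occurs if $|\mathcal C_{\max}|\ge x$ and fails if $|\mathcal C_{\max}|<x-x^{7/8}$. Equation (24) thus gives
$$P(|\mathcal C_{\max}|\ge x)\le P'(|\mathcal C_{\max}|\ge x-x^{7/8})+Cx^{-c},$$
where $P,P'$ are the two ensembles in either order.

Integrate this against $kx^{k-1}$ over $\mu^{1/2}\le x\le\mu\ln^2\mu$. Smaller $x$ contribute at most $\mu^{k/2}$. Larger $x$ are negligible by Hutchcroft's bound $P_p(|\mathcal C_{\max}|\ge x)\le Ce^{-cx/\mu}$ [24, Theorem 2.2]. That bound carries over to the canonical ensemble, because $P_p(X\ge m)\ge1/2$ implies $P^c_m\le2P_p$ on increasing events. Since $\langle|\mathcal C_{\max}|^k\rangle_p\geq\mu^k$, Eq. (25) follows.

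The condition on $\mu$ holds for all $p\ge p_c$ and large $L$. Indeed, the critical one-arm probability to distance $\ell$ is at least $c\ell^{1-d}$. The torus contains of order $L^{2d/3}$ disjoint boxes of radius $L^{1/3}$, so $\mu\ge cL^{1/3}$.

## V. Change of the excess cluster number

We have $D_eD_fK=1$ if $e$ and $f$, when both are vacant, join the same two distinct clusters. Otherwise $D_eD_fK=0$. Hence $\Delta K\ge0$ by Eq. (3), and $\mathcal H_p(K)=\partial_p^2\langle K\rangle_p$.

For $0<s\le1$, we split $K$ into a short-range part $K^{(s)}$ and a remainder, where
$$K^{(s)}=\sum_{\mathcal C}e^{-s\|\mathcal C\|}=\sum_v\deg(v)\,\frac{e^{-s\|\mathcal C_v\|}}{\|\mathcal C_v\|}.$$
In Eqs. (26)–(28), $p\in[\eta,1-\eta]$ and constants may depend on $\eta$.

*The short-range part.* Consider an outcome of $\mathcal C_v$ with $i$ occupied and $j$ vacant edges touching it, so that $n=i+j\le\|\mathcal C_v\|$. It has probability $\pi=p^i(1-p)^j$, and $|\pi''|\le Cn^2\pi$. Therefore
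$$|\partial_p^2\langle K^{(s)}\rangle_p|\le CN/s. \tag{26}$$

In terms of falling factorials, its canonical probability is $\pi^c=(m)_i(N-m)_j/(N)_n$. For $n\le\sqrt N$,
$$\frac{\pi^c}\pi=1-\frac1{2N}\Big[\frac{i(i-1)}p+\frac{j(j-1)}{1-p}-n(n-1)\Big]+O\Big(\frac{n^4}{N^2}\Big).$$
The square bracket equals $p(1-p)\pi''/\pi$. Summing over outcomes, and bounding those with $n>\sqrt N$ by their exponential weight, gives
$$\Delta K^{(s)}=\frac{p(1-p)}{2N}\,\partial_p^2\langle K^{(s)}\rangle_p+O\big(s^{-3}N^{-1}+N^2e^{-s\sqrt N}\big). \tag{27}$$

*The remainder.* Put each $v$ in $T$ independently with probability $1-e^{-s\deg v}$, so that $\mathbb E|T|\le2sN$. Let $K_T$ be the number of blocks of $\Pi_T$. Its average over $T$ is $K-K^{(s)}$.

Let $\Theta<\infty$ be the maximum of $\mathcal H_{1/2}(K)/N$ over all graphs with at most $N_0$ edges. We work within this class, which is closed under taking minors and identifying vertices.

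For nonempty $T$, we have $K_T=K(G)-K(G/T)+1$, where $G/T$ has its terminals identified. Apply this identity to the active subgraph of a minor with $r$ active edges. By (a), that minor satisfies $\mathcal H_{1/2}(K_T)\le2\Theta r$.

A given pair $e,f$ lies in the window $(p-\epsilon\bar p,p+\epsilon\bar p]$ with probability $(2\epsilon\bar p)^2$. This event is independent of $D_eD_fK_T(\omega_p)$. Hence
$$\mathcal H_p(K_T)\le(2\epsilon\bar p)^{-2}\,2\Theta\,\mathbb Er.$$
Use Eq. (23) with $\epsilon^{2+\zeta}=s$, and average over $T$. With $\zeta'=\zeta/(2+\zeta)$, this gives
$$\mathcal H_p(K-K^{(s)})\le C\Theta s^{\zeta'}N. \tag{28}$$

At $p=1/2$, Eqs. (26) and (28) imply $\Theta\le C/s+C\Theta s^{\zeta'}$. A small fixed $s$ shows that $\Theta$ is bounded by an absolute constant, independently of $N_0$.

For arbitrary $p$, apply the same pair argument to $K$ with $\epsilon=1$. It gives $\mathcal H_p(K)\le\Theta N/(2\bar p)$, so Eq. (4) yields $\Delta K\le\Theta/2$.

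For $p\in[\eta,1-\eta]$, take $s=N^{-1/4}$ in Eq. (27). By Eqs. (4) and (28), replacing $K^{(s)}$ with $K$ changes both sides by $O(N^{-c})$.

*The torus.* Outcomes with $|\mathcal C_v|<L/3$ are the same on all tori of side at least $L$. Take $s=L^{-1/2}$. The other outcomes contribute $O(e^{-c\sqrt L})$ to $\partial_p^2\langle K^{(s)}\rangle_p/V$.

By Eq. (28), the functions $\partial_p^2\langle K\rangle_p/V$ for sides $L$ and $L'\ge L$ therefore differ by $O(L^{-c})$, uniformly on $[\eta,1-\eta]$. Since $\langle K\rangle_p/V\to\kappa$, their limit is $\kappa''$.

This limit is positive. Indeed, $D_eD_fK=1$ when $e,f$ are opposite sides of a unit square, its other two sides are occupied, and all other edges touching it are vacant.

**Result 4.**

1. *On every finite graph and for every $0<m<N$, one has $0\le\Delta K\le C$ with an absolute constant $C$.*
2. *Uniformly over finite graphs and over $p\in[\eta,1-\eta]$,*
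$$\Delta K=\frac{p(1-p)}{2N}\,\partial_p^2\langle K\rangle_p+O(N^{-c}). \tag{29}$$
3. *On the torus of any dimension $d\ge2$, uniformly for $p\in[\eta,1-\eta]$,*
$$b_g-b_c=\frac{p(1-p)}{2d}\,\kappa''(p)+O(L^{-c}),\qquad0<\kappa''(p)<\infty. \tag{30}$$

Non-universality now follows. Attach $j$ pendant edges to every site of the torus. This adds $jV(1-p)$ to $\langle K\rangle_p$, so it changes neither $p_c$, nor $\kappa''$, nor $b_g$ at any $L$. However, $N$ becomes $(d+j)V$. As $L\to\infty$ and $m/N\to p_c$, Eq. (29) gives
$$b_g-b_c\longrightarrow\frac{p_c(1-p_c)\,\kappa''(p_c)}{2(d+j)}.$$
These lattices have identical grand-canonical excess numbers and different canonical ones.

Equation (30) can be compared with published values for the square lattice. Reference [7] gives the series estimate $1.87714(2)$ for the coefficient of $(p-1/2)^2$ in the number of clusters per bond, with isolated sites excluded. Restoring their density $(1-p)^4$ gives $\kappa''(1/2)\approx10.5086$, and hence $b_g-b_c\approx0.6568$. With the conformal-field-theory value $b_g\approx0.8836$ [25], this gives $b_c\approx0.2268$. The fits in Ref. [5] gave $0.23(2)$, $0.226(8)$ and $0.233(4)$.

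## VI. Discussion

Two predictions of Ref. [5] hold for bond percolation in every dimension, with no assumption on critical exponents. Wrapping probabilities and the largest cluster have the same scaling behavior in both ensembles. The excess cluster number is lowered by a finite, non-universal amount. The underlying estimates, Eqs. (24) and (29), hold on all finite graphs.

The predicted correction exponent needs a qualification. The relevant $y_t$ is that of the red bonds or of the finite-size window, and it need not equal $1/\nu$. On high-dimensional tori the exact value is $y_{\rm can}=-d/3$, with a nonzero amplitude for every cluster-size moment.

The absolute exponent $c$ that we obtain is very small. For $3\le d\le6$ we do not determine $y_{\rm can}$, although Result 1 relates it to the moments of the number of red bonds. We also prove convergence only of $b_g-b_c$, not of $b_g$ itself. Site percolation is not covered, because the minors of Sec. IV would have to be replaced by hypergraphs.
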